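\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nn}{\mathsf N}
\newcommand{\mk}{\mathfrak m}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\noindent}

\title{Divergence of the effective viscosity at the gel point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
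Rigid balls are placed at the points of a Poisson process in a three-dimensional Stokes fluid, and overlapping balls are welded together. We prove that the effective viscosity is finite exactly below the percolation threshold $\lambda_c$, and that it diverges as $\lambda\uparrow\lambda_c$ faster than any power of $|\log(\lambda_c-\lambda)|$. Under the usual hyperscaling postulate we obtain a power-law lower bound. The proof shows that near-critical clusters force the strain of the corrector to fluctuate on many scales, and that these fluctuations multiply.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}

When the particles of a suspension stick together, they form larger and larger aggregates, until an infinite one appears at the gel point. Experimentally, the approach to this point is signalled by a divergence of the viscosity. We prove this divergence for the basic percolation model of gelation in dimension three, with all hydrodynamic interactions retained.

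We start with earlier work. Adding up Einstein's correction over the clusters predicts a logarithmic divergence, see the review~\cite{SCA}. De Gennes~\cite{dG} instead compared the suspension with a random mixture of conductors and superconductors, which suggests a power law. Both arguments are heuristic. Since the critical clusters are finite and sparse, and can be sheared past one another, it is not obvious that there is any divergence.

On the mathematical side, Duerinckx and Gloria~\cite{DG19} defined the effective viscosity of a random suspension, at any volume fraction, by a corrector problem. Their separation assumption was relaxed in~\cite{D22,GVGL}. The work closest to ours is~\cite{DG23}, where correctors are constructed and homogenization is proved under moment bounds on clusters, hence in subcritical regimes. Asymptotic results based on these correctors have mostly concerned dilute suspensions, e.g.~\cite{DGE}, and~\cite{DG26} for sedimentation. For the scalar analogue in the plane, duality turns perfect conductors into insulators~\cite{JKO}, for which there are power-law bounds~\cite{CC}. This route is closed in dimension three. There, to our knowledge, it was not known that the effective coefficient diverges at the threshold, either for Stokes flow or for the scalar problem.

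Our starting point is the idea of~\cite{DG19}: rigidity is imposed as a constraint on stationary gradient fields, and the viscosity is the least dissipation under this constraint. This requires no diluteness, so it can be used at the threshold. Every admissible field is rigid on every cluster. In a box crossed by a cluster of dimension larger than one, the field therefore cannot be close to a uniform strain. We show that such clusters occur on many scales around every point, and that the dissipation gains a fixed factor at each of these scales. The obstacle is that little is known about critical percolation in dimension three: not even a bound on the number of crossings of an annulus. We get around this by a dichotomy. Few crossings force the clusters to be fat, while many crossings stiffen the medium directly.

Several tools come from elsewhere. The tightness of the largest cluster and its proof by splitting a tree are due to Hutchcroft~\cite{H}. The one-arm lower bound is a classical use of the inequality of van den Berg and Kesten~\cite{BK}. Step~1 in Section~\ref{sec:proof} is a variant of the multiscale Poincar\'e inequality of Armstrong, Kuusi and Mourrat~\cite{AKM}. The iteration in Step~4 there is in the spirit of mean porosity arguments~\cite{KR}.

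\subsection{Main results}

Let $\Pc$ be a Poisson point process of intensity $\lambda$ on $\R^3$, and let
\[\Ic:=\bigcup_{x\in\Pc}B(x)\]
be the union of the open unit balls centered at its points. Two points of $\Pc$ are neighbors if their distance is less than $2$. Paths refer to this graph, and the \emph{clusters in} a set $U\subset\R^3$ are the connected components of its restriction to $\Pc\cap U$. We denote by $\lambda_c\in(0,\infty)$ the critical intensity for the existence of an infinite cluster~\cite{MR}. For $r\ge9$ we set
\[N_r:=\text{maximal number of disjoint paths from $B_r$ to $\R^3\setminus B_{2r}$}.\]

Given a symmetric trace-free matrix $E$, we call a random field $\psi\in L^2(\Omega;H^1_{\rm loc}(\R^3)^3)$ \emph{admissible} if $\nabla\psi$ is stationary and
\begin{equation}\label{eq:adm}
\E[\nabla\psi]=0,\qquad\Div\psi=0,\qquad\D(\psi+Ex)=0\quad\text{in $\Ic$}.
\end{equation}
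Each connected component of $\Ic$ thus moves as one rigid body. As in~\cite{DG19,DG23}, the effective viscosity $\bar\mu(\lambda)\in[1,\infty]$, relative to that of the solvent, is defined by
\begin{equation}\label{eq:mu}
\bar\mu(\lambda)\,|E|^2\,:=\,\inf\big\{\E[|\D(\psi)+E|^2]\,:\,\psi\text{ admissible}\big\},
\end{equation}
with $\inf\varnothing=\infty$. By isotropy, $\bar\mu(\lambda)$ does not depend on $E\ne0$. It is nondecreasing in $\lambda$. The minimizer is the Stokes corrector, and the Euler--Lagrange equation expresses that the clusters are free of force and torque.

\begin{theor}\label{th:main}
The following properties hold.
\begin{enumerate}[(i)]
\item $\bar\mu(\lambda)<\infty$ if and only if $\lambda<\lambda_c$.
\item There is $c>0$ such that for all $0<\lambda<\lambda_c$,
\[\bar\mu(\lambda)\,\ge\,c\exp\Big(c\sqrt{\log\tfrac{\lambda_c}{\lambda_c-\lambda}}\,\Big).\]
\item If $\sup_{r\ge9}\Pm[N_r\ge1]<1$ at $\lambda=\lambda_c$, then there are $c,\kappa>0$ such that for all $0<\lambda<\lambda_c$,
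\[\bar\mu(\lambda)\,\ge\,c\,(\lambda_c-\lambda)^{-\kappa}.\]
\end{enumerate}
\end{theor}

Finiteness below $\lambda_c$ is essentially contained in~\cite{DG23}, and we include a short proof. The new statements are the lower bounds, including $\bar\mu(\lambda_c)=\infty$.

\begin{rem}[Rate of divergence]
Items~(i) and~(ii) are unconditional, and~(ii) rules out the logarithmic law. The assumption in~(iii) is the continuum form of the hyperscaling postulate of~\cite{BCKS}. It is expected to hold in dimension three, but we do not prove it. We therefore obtain neither an unconditional power law nor the value of the exponent.
\end{rem}

\begin{rem}[Perfect conductors]
Consider the effective conductivity, defined by~\eqref{eq:mu} with a scalar $\psi$, a vector $E$, the gradient in place of $\D$, and no divergence constraint. It satisfies the same lower bounds. The proof is unchanged, with constants in place of rigid motions and Ne\v cas' inequality in place of~\eqref{eq:korn}.
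\end{rem}

\subsection*{Notation}
\begin{itemize}
\item $\D(u)$ is the symmetrized gradient and $|\cdot|$ is the Euclidean norm, also for matrices. $B_r(x)$ is the open ball of radius $r$ centered at $x$, and $B_r=B_r(0)$, $B(x)=B_1(x)$.
\item The triadic cubes of generation $i\in\Z$ are the sets $3^i(z+[-\frac12,\frac12)^3)$, $z\in\Z^3$. The one containing $x$ is $Q_i(x)$.
\item Except in the last step of the paper, $\lambda\in[\frac12\lambda_c,\lambda_c]$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\gtrsim$, are then absolute. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.
\end{itemize}

\section{Construction of fat clusters}\label{sec:fat}

We use two standard facts besides the Mecke formula. The first is the BK inequality for Poisson processes~\cite{vdB}. Consider two events, each stating that $\Pc$ has a finite subset of a prescribed kind. The probability that they are realized by disjoint subsets is at most the product of their probabilities. (The case of unbounded regions follows by monotone convergence.) In particular, if $N$ is the maximal number of disjoint paths between two given sets, then
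\begin{equation}\label{eq:BK}
\Pm[N\ge a+b]\le\Pm[N\ge a]\,\Pm[N\ge b]\qquad\text{for all integers $a,b\ge1$}.
\end{equation}
Summing geometric series, we deduce
\begin{equation}\label{eq:BK2}
\Pm[N=0]\,\E[N]\le1,\qquad\|N\|_2\lesssim1+\E[N].
\end{equation}

The second fact is the finite-size criterion: there is $c_0>0$ such that
\begin{equation}\label{eq:fs}
\Pm[N_r\ge1]\ge2c_0\qquad\text{for all $r\ge9$, at $\lambda=\lambda_c$}.
\end{equation}
Indeed, suppose this probability is below a small absolute constant for some $r$. The sites $z\in r\Z^3$ whose translated annulus is crossed then form a finitely dependent process of small density. By Peierls' argument there is no infinite cluster. By continuity the same holds for slightly larger $\lambda$, which is impossible at $\lambda_c$.

Given a cluster $K$ that meets $B_r$, define the probability measure
\[\mk_{K,r}(dy):=\frac1{\sharp(K\cap B_r)}\sum_{x\in K\cap B_r}\frac{\mathbf 1_{B(x)}(y)}{|B_1|}\,dy.\]
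The next result provides many scales at which this measure has dimension larger than one. It also bounds the region that is needed to connect the cluster.

\begin{prop}\label{prop:fat}
There are absolute constants $C_0\ge1$ and $p_0>0$ with the following property. Let $n\ge2$ be an integer, assume that
\begin{equation}\label{eq:cross}
\Pm[N_r\ge1]\ge c_0\qquad\text{for all $9\le r\le3^n$},
\end{equation}
and set
\[\Nn:=2+\max_{2\le j\le n}\E[N_{3^j}].\]
Let $\ell$ be an integer with $\log_3(C_0\Nn)\le\ell\le n/C_0$. Then there are $T\ge n/(C_0\ell)$ pairs of integers $(j_a,k_a)$, $1\le a\le T$, such that:
\begin{enumerate}[(i)]
\item $2\le j_a<k_a\le j_a+6\ell$ and $k_a+\ell\le n$ for all $a$, and $k_a+\ell<j_{a+1}$ for $a<T$.
\item Let $1\le a\le T$, $r=3^{j_a}$, and let $e$ be a unit vector. With probability at least $p_0$, there is a cluster $K$ in $B_{3^{k_a}}$ that meets $B_r$ and for which $\mk=\mk_{K,r}$ satisfies
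\begin{gather}
\mk(B_\rho(z))\le C_0(\rho/r)^{5/4}\qquad\text{for all $z\in\R^3$ and $\rho>0$},\label{eq:F1}\\
(\mk\otimes\mk)\Big(\Big\{(x,y):|x-y|\ge\tfrac r{C_0},~\big|\tfrac{x-y}{|x-y|}-e\big|\le\tfrac1{24}\Big\}\Big)\ge\tfrac1{C_0}.\label{eq:F2}
\end{gather}
\end{enumerate}
\end{prop}

\begin{proof}
For $1\le r\le L\le\infty$, set
\[X(r,L):=\max\big\{\sharp(K\cap B_r):K\text{ cluster in }B_L\big\},\]
with $\max\varnothing=0$. Let $M(r,L)$ be the least integer $t\ge1$ with $\Pm[X(r,L)\ge t]\le\frac12$. Both quantities are nondecreasing in $r$ and $L$, and $M\le2\E[X]+1$ by Markov's inequality. The constant $C_0$ is chosen last, and no other constant in this proof depends on it. There are four steps.

\step1{Tightness: for all $q<\infty$,}
\begin{equation}\label{eq:tight}
\|X(r,L)\|_q\le C_q\,M(r,L).
\end{equation}
We adapt the argument of~\cite{H}. Let $t\ge1$ and assume that $X(r,L)\ge13t$. There is then a finite connected subset of $\Pc\cap B_L$ with $W\ge13t$ points in $B_r$. The edges of its Euclidean minimal spanning tree have length less than $2$. Two edges at a common vertex make an angle of at least $\frac\pi3$, so the degrees are at most $12$.

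Give weight $1$ to the vertices in $B_r$ and weight $0$ to the others. Choose a vertex whose removal leaves components of weight at most $W/2$. The heaviest component has weight at least $(W-1)/12\ge t$. Its complement in the tree is connected and has weight at least $W/2\ge t$. The BK inequality thus yields
\[\Pm[X\ge13t]\le\Pm[X\ge t]^2.\]
By iteration, $\Pm[X\ge13^pM]\le2^{-2^p}$ for all integers $p\ge0$, and~\eqref{eq:tight} follows.

\step2{Mass estimates.}
Set $f(j,k):=\log_3M(3^j,3^k)\ge0$, where $k=\infty$ is allowed. We claim that
\begin{equation}\label{eq:doub}
f(0,\infty)\le C,\qquad f(j+1,\infty)\le f(j,\infty)+C\quad\text{for $j\ge0$},
\end{equation}
and that for $2\le j\le n-3$,
\begin{equation}\label{eq:mass}
f(j,j+1)\ge f(j,\infty)-\ell,\qquad f(j,j+1)\ge2j-\ell.
\end{equation}
The first bound in~\eqref{eq:doub} is clear. For the second, cover $B_{3^{j+1}}$ by a bounded number of balls of radius $3^j$ and use~\eqref{eq:tight}.

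Now let $r=3^j$. Suppose that a cluster in $\R^3$ contains several clusters in $B_{3r}$ that meet $B_r$. Each of them then contains a path from $B_r$ to $\R^3\setminus B_{2r}$. Hence
\[X(r,\infty)\le(1+N_r)\,X(r,3r).\]
By~\eqref{eq:BK2}, \eqref{eq:tight} and the Cauchy--Schwarz inequality, we get $M(r,\infty)\lesssim\Nn M(r,3r)$. This is the first bound in~\eqref{eq:mass}, since $3^\ell\ge C_0\Nn$.

Let $\pi(\rho)$ be the probability that the origin is joined to $\R^3\setminus B_\rho$ in $\Pc\cup\{0\}$. For $s\ge9$, a path from $B_s$ to $\R^3\setminus B_{2s}$ has a vertex $x$ with $\frac32s\le|x|<\frac32s+2$. The portions of the path before and after $x$ are disjoint, and both leave $B_{s/4}(x)$. By~\eqref{eq:cross}, the Mecke formula and the BK inequality,
\[c_0\lesssim s^2\,\pi(s/4)^2\qquad\text{for $9\le s\le3^n$}.\]
The choice $s=12r$ gives $\pi(3r)\gtrsim1/r$. The number of points of $\Pc\cap B_r$ that are joined to $\R^3\setminus B_{2r}$ is at most $N_rX(r,3r)$. Therefore
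\[r^2\lesssim\lambda|B_r|\,\pi(3r)\le\E[N_rX(r,3r)]\lesssim\Nn M(r,3r),\]
which is the second bound in~\eqref{eq:mass}.

\step3{Choice of the scales.}
We construct pairs $(j,k)=(j_a,k_a)$ that satisfy~(i) and
\begin{equation}\label{eq:record}
f(i,k+1)\le f(j,k)-\tfrac32(j-i)+1\qquad\text{for all $0\le i\le j$}.
\end{equation}
Set $g_j:=f(j,\infty)-\frac74j$, and call $J$ a record if $g_J\ge g_i$ for all $0\le i\le J$. By~\eqref{eq:mass} and $\ell\le n/C_0$, we have $g_{\lfloor n/2\rfloor}\ge n/10$. By~\eqref{eq:doub}, the running maximum of $g$ starts below $C$ and increases by at most $C$ at each record. So there are at least $cn$ records in $[0,n/2]$. Among them we can select $T\ge n/(C_0\ell)$ that are at least $10\ell$ and at mutual distance at least $10\ell$.

For each selected record $J$, let $(j,k)$ maximize
\[\Phi(j,k):=f(j,k)-\tfrac32j-k\]
over all integers $0\le j\le J$ and $k\ge J+1$. A maximizer exists since $f(j,k)\le f(J,\infty)$. The inequality $\Phi(i,k+1)\le\Phi(j,k)$ is exactly~\eqref{eq:record}. Moreover, by~\eqref{eq:mass} and the record property,
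\[f(J,\infty)-\ell-\tfrac32J-(J+1)\,\le\,\Phi(J,J+1)\,\le\,\Phi(j,k)\,\le\,f(J,\infty)-\tfrac74(J-j)-\tfrac32j-k.\]
This means that $\frac14(J-j)+(k-J-1)\le\ell$. Hence
\[J-4\ell\le j\le J<k\le J+\ell+1,\]
and~(i) follows from the spacing of the selected records.

\step4{Proof of (ii).}
Let $(j,k)=(j_a,k_a)$, $r=3^j$ and $M=M(3^j,3^k)$. Taking $i=0$ in~\eqref{eq:record} shows that $M\ge2$. By definition of $M$, with probability at least $\frac12$ some cluster $K$ in $B_{3^k}$ satisfies
\[\sharp(K\cap B_r)\ge M-1\ge M/2.\]

For $0\le i\le j$, let $Z_i$ be a maximal $3^i$-separated subset of $B_r$. It has at most $C3^{3(j-i)}$ elements, and the balls $B_{3^i}(z)$, $z\in Z_i$, cover $B_r$. Let $X_{i,z}$ be the translate of $X(3^i,3^{k+1})$ centered at $z$. Since $B_{3^k}\subset B_{3^{k+1}}(z)$, every cluster in $B_{3^k}$ has at most $X_{i,z}$ points in $B_{3^i}(z)$. By~\eqref{eq:tight} with $q=16$ and by~\eqref{eq:record},
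\[\sum_{i=0}^j\sum_{z\in Z_i}\Pm\big[X_{i,z}\ge A3^{-\frac54(j-i)}M\big]\,\lesssim\,A^{-16}\sum_{i=0}^j3^{3(j-i)}3^{-4(j-i)}\,\lesssim\,A^{-16}.\]
Fix $A$ so that the left-hand side is at most $\frac14$. With probability at least $\frac14$, we then find a cluster $K$ such that
\[\sharp(K\cap B_r\cap B_{\rho+1}(z))\lesssim(\rho/r)^{5/4}\,\sharp(K\cap B_r)\qquad\text{for all $z\in\R^3$ and $\rho\ge1$}.\]
This gives $\mk(B_\rho(z))\lesssim(\rho/r)^{5/4}$ for $\rho\ge1$. It also shows that the density of $\mk$ is at most $Cr^{-5/4}$, which gives the same bound for $\rho<1$. This proves~\eqref{eq:F1}.

By this bound, the pairs with $|x-y|\ge cr$ have $\mk\otimes\mk$-measure at least $\frac12$, for $c$ small enough. Hence~\eqref{eq:F2} holds for at least one $e$ in a fixed finite $\frac1{24}$-net of the unit sphere. For some $e$ in the net, the event in~(ii) thus has probability at least an absolute constant $p_0>0$. By isotropy this probability does not depend on $e$.
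\end{proof}

\section{Proof of the divergence result}\label{sec:proof}

We now prove Theorem~\ref{th:main}. Let $|E|=1$, let $\psi$ be admissible, and set
\[V:=\psi+Ex,\qquad\mathcal D:=\E[|\D(V)|^2]\ge1.\]
On the union of the balls of any cluster, which is open and connected, $V$ is a rigid motion. Therefore
\begin{equation}\label{eq:rigid}
(V(x)-V(y))\cdot(x-y)=0\qquad\text{for almost all $x,y$ in this union}.
\end{equation}
Steps~1--4 treat the case of few crossings, and Step~5 that of many crossings. Steps~6 and~7 conclude.

\step1{A multiscale trace inequality.}
Let $Q$ be a triadic cube of generation $j$ and let $u\in H^1(Q)^3$. For $i\le j$, denote by $F_i(x)$ the average of $F:=\D(u)$ on $Q_i(x)$. Let $\mk$ be an absolutely continuous probability measure on $Q$, such that $\mk(Q')\lesssim3^{-\frac54(j-i)}$ for all subcubes $Q'$ of generation $i\le j$. We claim that there is a rigid motion $R$ with
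\begin{equation}\label{eq:trace}
\Big(3^{-j}\int|u-R|\,d\mk\Big)^2\,\lesssim\,\sum_{i\le j}3^{-\frac18(j-i)}\fint_Q|F_i|^2.
\end{equation}

For a subcube $Q'$ of generation $i$, let $R_{Q'}$ be the $L^2(Q')$-projection of $u$ onto rigid motions, and set $\osc(Q'):=(\fint_{Q'}|u-R_{Q'}|^2)^{1/2}$. We use Korn's inequality in $L^2$, cf.~\cite{ACGK}:
\begin{equation}\label{eq:korn}
\|u-R_{Q'}\|_{L^2(Q')}\,\lesssim\,\sup\Big\{\int_{Q'}F:\varphi~:~\varphi\in H^1_0(Q')^{3\times3},~\|\nabla\varphi\|_{L^2(Q')}\le1\Big\}.
\end{equation}
The constant is scale invariant. With $\varphi_l$ denoting the averages of $\varphi$ on cubes of generation~$l$, we have
\[\int_{Q'}F:\varphi=\int_{Q'}F_i:\varphi_i+\sum_{l\le i}\int_{Q'}F_{l-1}:(\varphi_{l-1}-\varphi_l).\]
Poincar\'e's inequality gives $\|\varphi_i\|_{L^2(Q')}\lesssim3^i$ and $\|\varphi_{l-1}-\varphi_l\|_{L^2(Q')}\lesssim3^l$. Hence
\begin{equation}\label{eq:osc}
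\osc(Q')\lesssim\sum_{l\le i}3^l\Big(\fint_{Q'}|F_l|^2\Big)^\frac12.
\end{equation}

If $Q''$ is a child of $Q'$, then $R_{Q''}-R_{Q'}$ is the projection of $u-R_{Q'}$ in $L^2(Q'')$. It is thus bounded on $Q''$ by $C\osc(Q')$. At every Lebesgue point $x$ of $u$, we have $R_{Q_i(x)}(x)\to u(x)$ as $i\to-\infty$. Telescoping, we find for almost all $x\in Q$,
\[|u(x)-R_Q(x)|\lesssim\sum_{i\le j}\osc(Q_i(x)).\]
We integrate against $\mk$. There are $3^{3(j-i)}$ subcubes $Q'$ of generation $i$. Summing over them, and using the assumption on $\mk$, \eqref{eq:osc} and Minkowski's inequality, we get
\[\sum_{Q'}\mk(Q')\osc(Q')\le\Big(\sum_{Q'}\mk(Q')\osc(Q')^2\Big)^\frac12\lesssim3^{\frac78(j-i)}\sum_{l\le i}3^l\Big(\fint_Q|F_l|^2\Big)^\frac12.\]
The sum over $i\le j$ yields
\[\int|u-R_Q|\,d\mk\,\lesssim\,3^j\sum_{l\le j}3^{-\frac18(j-l)}\Big(\fint_Q|F_l|^2\Big)^\frac12,\]
and~\eqref{eq:trace} follows from the Cauchy--Schwarz inequality.

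\step2{Stiff cubes.}
In Steps~2--4, we assume~\eqref{eq:cross} and set $\ell:=\lceil\log_3(C_1\Nn)\rceil$, where $C_1\ge C_0$ is an absolute constant to be fixed in Step~3. We assume for now that $\ell\le n/C_0$. Let $(j_a,k_a)$ be given by Proposition~\ref{prop:fat}, and set
\[t_a:=k_a+\ell,\qquad\text{so that}\qquad j_a<k_a<t_a<j_{a+1},\quad t_a\le n.\]

Let $\Ec$ consist of the six unit vectors $e_\alpha$ and $(e_\alpha+e_\beta)/\sqrt2$, $\alpha<\beta$. For every symmetric matrix $S$ there is $e\in\Ec$ with
\begin{equation}\label{eq:dir}
|e\cdot Se|\ge\tfrac16|S|.
\end{equation}
A cube of generation $j_a+1$ is called \emph{$e$-good} if the event in Proposition~\ref{prop:fat}(ii), translated to its center, occurs. The corresponding measure $\mk$ is then supported in the cube. A cube of generation $t_a$ is called \emph{stiff} if, for each $e\in\Ec$, a proportion at least $p_0/2$ of its subcubes of generation $j_a+1$ are $e$-good.

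Define the averaged strains and their increments by
\[S_i(x):=\fint_{Q_i(x)}\D(V),\qquad\Delta_i:=S_{i-1}-S_i.\]
We claim that every stiff cube $Q$ of generation $t_a$ satisfies
\begin{equation}\label{eq:stiff}
\fint_Q|S_{t_a}|^2\,\lesssim\,\sum_{l\le t_a}3^{-\frac18(j_a-l)_+}\fint_Q|\Delta_l|^2.
\end{equation}

Let $S$ be the constant value of $S_{t_a}$ on $Q$, and choose $e$ as in~\eqref{eq:dir}. Then $|\omega\cdot S\omega|\ge\frac1{12}|S|$ for all unit vectors $\omega$ with $|\omega-e|\le\frac1{24}$. Let $Q'\subset Q$ be an $e$-good subcube, with measure $\mk$. By~\eqref{eq:F1} we may apply Step~1 to $u:=V-Sx$ in $Q'$. Let $R$ be the resulting rigid motion. By~\eqref{eq:rigid}, for $\mk\otimes\mk$-almost all $(x,y)$,
\[(x-y)\cdot S(x-y)=-\big((u-R)(x)-(u-R)(y)\big)\cdot(x-y).\]
On the set of pairs in~\eqref{eq:F2}, this implies
\[3^{j_a}|S|\lesssim|(u-R)(x)|+|(u-R)(y)|.\]
Integrating over that set and using~\eqref{eq:trace}, we obtain
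\[|S|^2\lesssim\sum_{i\le j_a+1}3^{-\frac18(j_a-i)}\fint_{Q'}|S_i-S|^2.\]
The $e$-good subcubes fill a fixed proportion of $Q$. Averaging over them, we may replace $Q'$ by $Q$ in this estimate. By orthogonality of martingale increments,
\[\fint_Q|S_i-S|^2=\sum_{i<l\le t_a}\fint_Q|\Delta_l|^2,\]
and~\eqref{eq:stiff} follows by summing over $i$.

\step3{Every point lies in many stiff cubes.}
Let $\sigma_a(x):=1$ if $Q_{t_a}(x)$ is stiff, and $\sigma_a(x):=0$ otherwise. We show that, for $C_1$ large enough, the event
\[\mathcal G:=\Big\{\sum_{a=1}^T\sigma_a(x)\ge\frac T2\text{ for all }x\in Q_n(0)\Big\}\]
has probability at least $1-\exp(-n)$.

Each $\sigma_a$ is constant on cubes of generation $0$, so it suffices to consider the $3^{3n}$ points $x\in Q_n(0)\cap\Z^3$. Fix such a point and an index $a$. Sort the subcubes of $Q_{t_a}(x)$ of generation $j_a+1$ according to their centers modulo $3^{k_a+1}\Z^3$. There are at most $3^{18\ell}$ classes, each with $3^{3(\ell-1)}$ members. Whether a cube is $e$-good depends only on the points of $\Pc$ within distance $3^{k_a}$ of its center. These events are therefore independent within each class.

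In each class, discard the members whose center is within distance $3^{k_a+1}$ of $x$. There are at most $27$ of them. Let $\mathcal B_a$ be the event that, for some class and some $e\in\Ec$, fewer than $\frac12p_03^{3(\ell-1)}$ of the remaining members are $e$-good. Outside $\mathcal B_a$ we have $\sigma_a(x)=1$. By Hoeffding's inequality, for $\ell$ large enough,
\[\Pm[\mathcal B_a]\le6\cdot3^{18\ell}\exp(-2c3^{3\ell})\le\exp(-c3^{3\ell}).\]
The event $\mathcal B_a$ depends only on the points $y\in\Pc$ with
\[2\cdot3^{k_a}\le|y-x|\le3^{t_a+1}.\]
These annuli are disjoint since $k_{a+1}>t_a$. Thus $\mathcal B_1,\ldots,\mathcal B_T$ are independent, and
\[1-\Pm[\mathcal G]\le3^{3n}\,2^T\exp\big(-\tfrac12c3^{3\ell}T\big).\]
As $T\ge n/(C_0\ell)$, this is at most $\exp(-n)$ once $\ell$ exceeds an absolute constant. This fixes $C_1$.

\step4{Proof that, under~\eqref{eq:cross},}
\begin{equation}\label{eq:few}
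\mathcal D\,\gtrsim\,\exp\Big(\frac{cn}{\log\Nn}\Big).
\end{equation}
If $\ell>n/C_0$, the right-hand side is bounded and there is nothing to prove. Otherwise, let $0<\theta\le\frac1{20}$ be a small constant, and define the weights
\[w_l:=\prod_{a:\,t_a\ge l}(1-\theta\sigma_a),\qquad w_*:=\prod_{a=1}^T(1-\theta\sigma_a).\]
In this step all spatial averages are over $Q_n(0)$. Since $w_l$ is constant on cubes of generation~$l$, we have for $l\le n$,
\[\fint w_l|S_{l-1}|^2=\fint w_l|S_l|^2+\fint w_l|\Delta_l|^2.\]
Moreover $w_l=w_{l+1}-\theta\sigma_aw_{l+1}$ if $l=t_a$, and $w_l=w_{l+1}$ for all other $l$. We sum over $l\le n$ and use the $L^2$ convergence $S_l\to\D(V)$ as $l\to-\infty$. This gives
\begin{equation}\label{eq:tele}
\fint w_*|\D(V)|^2=|S_n(0)|^2+\sum_{l\le n}\fint w_l|\Delta_l|^2-\theta\sum_{a=1}^T\fint w_{t_a+1}\sigma_a|S_{t_a}|^2.
\end{equation}
The weight $w_{t_a+1}$ is constant on cubes of generation $t_a$. By~\eqref{eq:stiff}, the last term is thus bounded in absolute value by
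\[C\theta\sum_{l\le n}\fint|\Delta_l|^2\sum_{a:\,t_a\ge l}3^{-\frac18(j_a-l)_+}\,w_{t_a+1}.\]
Given $l$, let $a_0$ be the least index with $t_{a_0}\ge l$, if there is one. For $a=a_0+p$ with $p\ge0$, we have
\[(j_a-l)_+\ge p,\qquad w_{t_a+1}\le(1-\theta)^{-p-1}w_l.\]
Since $3^{-1/8}<\frac{19}{20}$, the inner sum is at most $Cw_l$. For $\theta$ small enough, the last term in~\eqref{eq:tele} is therefore absorbed by the preceding one, and we obtain
\begin{equation}\label{eq:key}
\Big|\fint\D(V)\Big|^2\le\fint w_*|\D(V)|^2.
\end{equation}

We always have $w_*\le1$, and on $\mathcal G$ we have $w_*\le(1-\theta)^{T/2}$ throughout $Q_n(0)$. By stationarity, $\E[\fint\D(V)]=E$ and $\E[\fint|\D(V)|^2]=\mathcal D$. Taking the expectation of the square root of~\eqref{eq:key}, we deduce
\[1=|E|\le\Big((1-\theta)^{T/4}+\exp(-n/2)\Big)\mathcal D^{1/2}.\]
Since $T\gtrsim n/\log\Nn$, this proves~\eqref{eq:few}.

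\step5{Proof that, for all $r\ge9$,}
\begin{equation}\label{eq:many}
\mathcal D\,\gtrsim\,\frac{\E[N_r]^{1/4}}{\log r}.
\end{equation}
Set $A:=\E[N_r]^{1/8}$ and $\rho:=r/A$. We may assume that $A$ is large. As $\E[N_r]\lesssim r^3$, the radius $\rho$ is then large too.

We first show that two small balls are joined with high probability. A crossing path can be stopped at its first vertex outside $B_{2r}$, which lies in $B_{3r}$. Cover $B_{3r}$ by $CA^3$ balls of radius $\rho$. By the pigeonhole principle, two of these balls, with centers at some distance $h\ge r/2$, are joined on average by at least $cA^8/A^6$ disjoint paths. By~\eqref{eq:BK2} and the Euclidean invariance of $\Pc$, we get for every unit vector $e$,
\begin{equation}\label{eq:link}
\Pm[\mathcal L]\ge1-CA^{-2},\qquad\mathcal L:=\{\text{a path joins $B_\rho$ to $B_\rho(he)$}\}.
\end{equation}
We choose $e$ such that $|e\cdot Ee|\ge\frac12$.

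Next, we introduce
\[\bar V(z):=\fint_{B_{3\rho}(z)}V,\qquad H(z):=\Big(\fint_{B_{3\rho}(z)}|\nabla V|^2\Big)^\frac12,\qquad\xi:=\frac{\bar V(he)-\bar V(0)}h.\]
By~\eqref{eq:adm} we have $\E[|\nabla\psi|^2]=2\E[|\D(\psi)|^2]$, hence $\E[|\nabla V|^2]\le2\mathcal D$. Since $\xi$ is a spatial average of $(\nabla V)e$, it follows that
\begin{equation}\label{eq:xi}
\E[\xi]=Ee,\qquad\E[|\xi|^2]\le2\mathcal D,\qquad\E[H(z)^2]\le2\mathcal D.
\end{equation}

On the event $\mathcal L$, for each integer $0\le b<\rho/2$, the path has a vertex $x_b$ with
\[\rho+2b\le|x_b|<\rho+2b+2.\]
Let $\mk$ be the average over $b$ of the uniform probability measures on the balls $B(x_b)$. It is supported in $B_{3\rho}$. Since $|x_b-x_{b'}|\ge2|b-b'|-2$, its energy satisfies
\[\iint\frac{d\mk(x)\,d\mk(x')}{|x-x'|}\lesssim\frac1{\rho^2}\sum_{b,b'}\frac1{1+|b-b'|}\lesssim\frac{\log\rho}\rho.\]
We recall the potential estimate and the convolution identity
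\[|V(x)-\bar V(0)|\lesssim\int_{B_{3\rho}}\frac{|\nabla V(y)|}{|x-y|^2}\,dy,\qquad\int_{\R^3}\frac{dy}{|x-y|^2|x'-y|^2}=\frac C{|x-x'|},\]
the first being valid for almost all $x\in B_{3\rho}$. By the Cauchy--Schwarz inequality, they yield
\[\int|V-\bar V(0)|\,d\mk\,\lesssim\,\rho\sqrt{\log\rho}\,H(0).\]
The other end of the path carries a measure $\mk'$ with the same properties around $he$.

For $x$ in the support of $\mk$ and $y$ in that of $\mk'$, we have $|y-x-he|\le6\rho$. We insert
\[V(y)-V(x)=h\xi+(V(y)-\bar V(he))-(V(x)-\bar V(0))\]
into~\eqref{eq:rigid} and integrate against $\mk\otimes\mk'$. Since $\rho/h\le2/A$, we find on $\mathcal L$,
\[|\xi\cdot e|\lesssim A^{-1}\Big(|\xi|+\sqrt{\log\rho}\,\big(H(0)+H(he)\big)\Big).\]
On the complement of $\mathcal L$ we use the Cauchy--Schwarz inequality and~\eqref{eq:link}. In view of~\eqref{eq:xi}, this leads to
\[\tfrac12\le\E[|\xi\cdot e|]\lesssim A^{-1}\sqrt{\log\rho}\;\mathcal D^{1/2},\]
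and~\eqref{eq:many} follows.

\step6{Proof of the lower bounds.}
Couple the processes of intensities $\lambda$ and $\lambda_c$ monotonically. For $r\le3^n$, the variable $N_r$ depends only on $\Pc\cap B_{3^{n+1}}$. The two processes agree in this ball except with probability $C(\lambda_c-\lambda)3^{3n}$. By~\eqref{eq:fs}, assumption~\eqref{eq:cross} therefore holds whenever
\begin{equation}\label{eq:n}
\lambda_c-\lambda\le c\,3^{-3n}.
\end{equation}
We combine~\eqref{eq:few} with~\eqref{eq:many}, the latter for $r=3^j$, $2\le j\le n$, and take the infimum over admissible fields. Under~\eqref{eq:n}, this yields
\begin{equation}\label{eq:both}
\bar\mu(\lambda)\,\gtrsim\,\max\bigg\{\frac{\Nn^{1/4}}n,~\exp\Big(\frac{cn}{\log\Nn}\Big)\bigg\}.
\end{equation}
If $\log\Nn\ge\sqrt n$ we use the first term, and otherwise the second. In both cases,
\[\bar\mu(\lambda)\gtrsim\exp(c\sqrt n).\]
For $\lambda$ close to $\lambda_c$, the largest $n$ allowed by~\eqref{eq:n} gives~(ii). For the other values of $\lambda$, (ii) follows from $\bar\mu\ge1$. At $\lambda=\lambda_c$ every $n$ is allowed, so that $\bar\mu(\lambda_c)=\infty$. By monotonicity, $\bar\mu(\lambda)=\infty$ for all $\lambda\ge\lambda_c$.

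Under the assumption of~(iii), the first bound in~\eqref{eq:BK2} shows that $\E[N_r]$ is bounded uniformly in $r$ at $\lambda_c$, hence also for all $\lambda\le\lambda_c$. Then $\Nn$ is bounded, and~\eqref{eq:both} gives $\bar\mu(\lambda)\gtrsim\exp(c'n)$ for some $c'>0$. This is~(iii).

\step7{Finiteness for $\lambda<\lambda_c$.}
We correct the uniform strain around each cluster by a compactly supported divergence-free field, as is done around each particle in~\cite{DG19}. Choose $\delta\in(0,1)$ with $(1+\delta)^3\lambda<\lambda_c$. By scaling, the set $\bigcup_{x\in\Pc}B_{1+\delta}(x)$ is a subcritical Boolean model. Its components are bounded, and the diameter of the component of the origin has an exponential tail~\cite{MR,Z}.

For each component $\mathcal K$, let $x_{\mathcal K}$ be its barycenter. Let $\chi_{\mathcal K}$ be the indicator function of $\bigcup_{x\in\Pc\cap\mathcal K}B_{1+\delta/2}(x)$, mollified at scale $\delta/4$. It is supported in $\mathcal K$ and equals $1$ on $\Ic\cap\mathcal K$. Define
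\[\psi(x):=-\frac13\sum_{\mathcal K}\operatorname{curl}\Big(\chi_{\mathcal K}(x)\,\big(E(x-x_{\mathcal K})\big)\times(x-x_{\mathcal K})\Big).\]
This field is stationary and divergence-free. On $\mathcal K$ it satisfies
\[|\psi|+|\nabla\psi|\le C_\delta\operatorname{diam}(\mathcal K)^2,\]
so $\psi$ and $\nabla\psi$ are square-integrable, and $\E[\nabla\psi]=0$. As $E$ is trace-free, we have $\operatorname{curl}((Ex)\times x)=3Ex$. Hence $\psi+Ex$ is constant on $\Ic\cap\mathcal K$. The field $\psi$ is thus admissible and $\bar\mu(\lambda)<\infty$. Together with Step~6, this proves~(i).\qed

\end{document}
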